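\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Implicit definitions of degrees of categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\es}{\emptyset}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\emp}{\langle\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
A Turing degree is \emph{treeable} if it is the least degree of a path
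through some computable subtree of $\omega^{<\omega}$. Every strong degree
of categoricity is treeable, and so is the degree of every $\Pi^0_2$
singleton. Csima and Rossegger showed that every treeable degree contains a
$\Pi^0_4$ singleton.

We close the gap between these two levels. Every treeable degree contains a
$\Pi^0_3$ singleton, and there is a strong degree of categoricity that
contains no $\Pi^0_2$ singleton. For degrees of categoricity in general
there is no finite bound: we construct one that contains no arithmetical
singleton.
\end{abstract}

\section{Introduction}

A set can be hard to compute and still be easy to recognize. The set
$\es^{(\omega)}$ is not arithmetical, but it is the only set whose first
column is empty and each of whose other columns is the jump of the previous
one. This description is $\Pi^0_2$.

\begin{definition}
A set or function is a \emph{$\Pi^0_n$ singleton} if it is the only member
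of some $\Pi^0_n$ class. It is an \emph{arithmetical singleton} if it is a
$\Pi^0_n$ singleton for some $n$.
\end{definition}

By Jockusch and McLaughlin \cite{JM}, the degrees of $\Pi^0_2$ singletons
are the degrees of $\Pi^0_1$ function singletons, that is, of unique paths
through computable subtrees of $\omega^{<\omega}$. A problem with many
solutions can also single out a degree, by having a simplest solution.

\begin{definition}[\cite{CR}]
A degree $\dg d$ is \emph{treeable} if some computable tree
$T\subseteq\omega^{<\omega}$ has a path of degree $\dg d$, and every path
through $T$ computes $\dg d$.
\end{definition}

\begin{definition}[\cite{FKM}]
The \emph{categoricity spectrum} of a computable structure $\cM$ is the set
of degrees that compute an isomorphism from $\cM$ to each of its computable
copies. A least element of such a spectrum is a \emph{degree of
categoricity}. It is \emph{strong} if $\cM$ can be chosen to have two
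computable copies between which every isomorphism computes that degree.
\end{definition}

Degrees of categoricity were introduced by Fokina, Kalimullin and Miller
\cite{FKM}, whose examples include every $\dg 0^{(n)}$. Csima, Franklin and
Shore \cite{CFS} added the transfinite jumps and proved that degrees of
categoricity are hyperarithmetical. Csima and Ng \cite{CN} showed that all
$\Delta^0_2$ degrees occur. Building on a construction of Turetsky
\cite{Tur}, Csima and Rossegger \cite{CR} proved that every strong degree of
categoricity is treeable, and that the converse holds above $\dg 0''$.

All of the particular degrees just mentioned contain $\Pi^0_2$ singletons,
as do the further examples obtained in \cite{CR}. In the other direction,
Csima and Rossegger showed that every treeable degree contains a $\Pi^0_4$
singleton \cite[Proposition 13 and the discussion preceding it]{CR}. This
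left open whether treeability is a new notion at all. Is every treeable
degree, or at least every strong degree of categoricity, the degree of a
$\Pi^0_1$ function singleton?

We show that the answer is no, and we find the exact level at which these
degrees are implicitly definable. In section \ref{upper} we prove that every
treeable degree contains a $\Pi^0_3$ singleton. It follows that the treeable
degrees are closed under the jump. In section \ref{lower} we construct a
treeable degree below $\dg 0''$ with no $\Pi^0_2$ singleton, and a strong
degree of categoricity with the same property.

A recent preprint \cite{NS} gives degrees of categoricity that are not
strong, so the general case needs separate treatment. In section \ref{seq}
we code a sequence of trees into a categoricity spectrum. In section
\ref{arith} we use this to obtain a degree of categoricity with no
arithmetical singleton. That degree is not even arithmetically equivalent to
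a strong degree of categoricity.

\section{Notation}

Our reference for computability theory is Soare \cite{Soare}. A tree is a
subset of $\omega^{<\omega}$ closed under initial segments, and $[T]$ is the
set of paths through $T$. We write $\emp$ for the empty string, $\subseteq$
for extension and $\conc$ for concatenation. The $e$-th Turing functional is
$\Phi_e$. Structures are in computable languages, which may be infinite.

We use three standard facts about singletons.
\begin{enumerate}
\item[(S1)] The members of a $\Pi^0_2$ class correspond, by a
degree-preserving bijection, to the paths through a computable tree
\cite{JM}. One joins each member with its least Skolem function.
\item[(S2)] The relation $Y=X'$ is $\Pi^0_2$. Hence the jump of a $\Pi^0_2$
singleton is a $\Pi^0_2$ singleton.
\item[(S3)] For $n\geq2$, being a $\Pi^0_n$ singleton is invariant under
Turing equivalence. Indeed, suppose $\theta$ defines $f$, and $f=\Phi^g$ and
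$g=\Psi^f$. Then $g$ is the only $h$ such that $\Phi^h$ is total, satisfies
$\theta$, and computes $h$ via $\Psi$. In the same way, being an
arithmetical singleton is invariant under arithmetical equivalence.
\end{enumerate}

In section \ref{lower} we also use the following theorem.

\begin{theorem}[Csima and Rossegger \cite{CR}]\label{CRthm}
Every strong degree of categoricity is treeable. Every treeable degree
$\dg d\geq\dg 0''$ is a strong degree of categoricity.
\end{theorem}

\section{$\Pi^0_3$ singletons}\label{upper}

Suppose $A$ has the least degree of a path through $T$. Different paths may
compute $A$ by different reductions. We would like one reduction that makes
no mistakes on some neighborhood, but a neighborhood obtained by forcing
with all of $[T]$ might contain no path computable from $A$. We therefore
force only with the initial segments of $A$-computable paths. Any set that
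computes one path through $T$ computes all of these, so it can be checked
against them.

\begin{theorem}\label{pi3}
Every treeable degree contains a $\Pi^0_3$ singleton.
\end{theorem}

\begin{proof}
Let $T$ witness that the degree of the set $A$ is treeable, and fix $k$ with
$\Phi_k^A\in[T]$. Let $E$ be the set of initial segments of $A$-computable
paths through $T$. Then $E$ is a nonempty subtree of $T$ with no dead ends.

We claim that there are $\sigma\in E$ and $e$ such that
\begin{enumerate}
\item[(a)] if $\sigma\subseteq\tau\in E$ and $\Phi_e^\tau(n)$ converges,
then $\Phi_e^\tau(n)=A(n)$;
\item[(b)] for each $n$ there is $\tau\in E$ extending $\sigma$ such that
$\Phi_e^\tau(n)$ converges.
\end{enumerate}
Suppose not, and build $\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ in $E$
as follows. If (a) fails for $\sigma_e$ and $e$, let $\sigma_{e+1}$ properly
extend a string witnessing the failure. Otherwise (b) fails, and we let
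$\sigma_{e+1}$ be any proper extension of $\sigma_e$ in $E$. The union is a
path through $T$ that does not compute $A$, a contradiction.

Fix such $\sigma$ and $e$. Let $\theta(X)$ say that $\Phi_k^X\in[T]$, and
that for all $j$ and $n$,
\[
\text{if } f=\Phi_j^X \text{ is total},\ \sigma\subseteq f\in[T],
\text{ and } \Phi_e^f(n) \text{ converges, then } \Phi_e^f(n)=X(n).
\]
The hypothesis of this implication is $\Pi^0_2$ and its conclusion is
$\Sigma^0_1$, so $\theta$ is $\Pi^0_3$. By (a), $\theta(A)$ holds.

Now suppose $\theta(X)$ holds. Then $X$ computes a path through $T$, so
$A\leq_T X$. Given $n$, take $\tau$ as in (b) and an $A$-computable path
$f\supseteq\tau$. Since $f\leq_T X$, we have $X(n)=\Phi_e^f(n)$, and by (a)
this is $A(n)$. Thus $X=A$.
\end{proof}

\begin{cor}\label{jump}
If $\dg d$ is treeable, then $\dg d'$ contains a $\Pi^0_2$ singleton. In
particular, $\dg d'$ is treeable.
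\end{cor}

\begin{proof}
Let $\theta$ be a $\Pi^0_3$ formula defining $A\in\dg d$. There is a
$\Pi^0_2$ formula $\psi$ such that $\theta(X)$ is equivalent to $\psi(X')$
for every $X$. Since $X$ is recovered from $X'$ by a fixed many-one
reduction, the class of jumps is $\Pi^0_2$ by (S2). Its only member
satisfying $\psi$ is $A'$.
\end{proof}

\section{No $\Pi^0_2$ singleton}\label{lower}

We next show that Theorem \ref{pi3} is optimal. We build a function $A$ by
finite extensions. Given a $\Pi^0_2$ class $\cR$ and the current string
$\sigma$, we try to build a member of $\cR$ above $\sigma\conc1$. If the
attempt gets stuck, we have found a string with no extension in $\cR$, and
$A$ extends that string. If it succeeds, $A$ extends $\sigma\conc0$. Either
way $\cR\neq\{A\}$. This use of two successors, one for each answer to a
$\Pi^0_2$ question, appears in Anderson and Csima \cite[section 6]{AC}.

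A $\Pi^0_2$ description of this construction cannot tell a long attempt from
a stuck one, so it will be satisfied by the outcome of each successful
attempt as well as by $A$. We make these extra solutions harmless by having
them compute $\es''$. The attempt does not know $\es''$, so it works along
all nodes of a computable tree whose only path has that degree.

\begin{theorem}\label{nopi2}
Let $C$ be a $\Pi^0_2$ singleton of degree $\dg c$. There is a treeable
degree $\dg d$ with $\dg c\leq\dg d\leq\dg c''$ that contains no $\Pi^0_2$
singleton.
\end{theorem}

\begin{proof}
By (S1) and (S2), there is a computable tree $U$ with a unique path $u$,
where $u\equiv_T C''$. List $U$ computably and without repetition as
$\rho_0,\rho_1,\dots$, with each string after its proper initial segments.
List the $\Pi^0_2(C)$ subsets of $\omega^\omega$ as
\[
\cR_n=\{X\mid \text{for all $k$, some initial segment of $X$ is in }
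V_{n,k}\},
\]
where the sets $V_{n,k}$ are uniformly c.e.\ in $C$ and closed under
extension.

For each $n$ and each string $\sigma$, the \emph{attempt} $(n,\sigma)$ is
the following $C$-computable procedure.

\emph{Step $j$}: If $j=0$, let $\alpha_0=\sigma\conc1$. Otherwise
$\rho_j=\rho_l\conc a$ for some $l<j$, and we let $\alpha_j=\beta_l\conc a$.
Search for an extension of $\alpha_j$ in $V_{n,|\rho_j|}$. If one is found,
call it $\beta_j$ and go to step $j+1$.

The attempt is \emph{stuck at $\alpha_j$} if it reaches step $j$ and the
search never ends. Otherwise it \emph{succeeds}. Note that if $\rho_j$ and
$\rho_l$ are incomparable, then so are $\alpha_j$ and $\alpha_l$, provided
both are defined.

Let $\sigma_0=\emp$. If the attempt $(n,\sigma_n)$ is stuck at $\alpha_j$,
let $\sigma_{n+1}=\alpha_j$. If it succeeds, let
$\sigma_{n+1}=\sigma_n\conc0$, and put
$X_n=\bigcup\{\beta_j\mid\rho_j\subseteq u\}$. Let $A=\bigcup_n\sigma_n$.
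Then $A\leq_T C''$. Let $\dg d$ be the degree of $C\oplus A$.

\begin{lemma}\label{notR}
There is no $n$ with $\cR_n=\{A\}$.
\end{lemma}

\begin{proof}
If the attempt $(n,\sigma_n)$ is stuck at $\alpha_j$, then no initial
segment of $A$ is in $V_{n,|\rho_j|}$, so $A\notin\cR_n$. If it succeeds,
then $X_n\in\cR_n$, and $X_n\neq A$ because $X_n$ extends $\sigma_n\conc1$.
\end{proof}

\begin{lemma}\label{class}
There is a $\Pi^0_2(C)$ class $\cP$ containing $A$, all of whose other
members are of the form $X_n$.
\end{lemma}

\begin{proof}
Say that $X$ \emph{obeys} the attempt $(n,\sigma)$ if one of the following
holds.
\begin{enumerate}
\item[(i)] $X$ does not extend $\sigma$.
\item[(ii)] $X$ extends $\sigma\conc0$ and the attempt succeeds.
\item[(iii)] $X$ extends $\sigma\conc1$, and whenever $\beta_j$ is defined
and $\alpha_j\subseteq X$, there is an immediate successor $\rho_l$ of
$\rho_j$ such that $\alpha_l$ is defined and $\alpha_l\subseteq X$.
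\end{enumerate}
This is uniformly $\Pi^0_2(C)$. Call a sequence $\tau_0,\dots,\tau_n$
\emph{plausible} if $\tau_0=\emp$ and, for each $l<n$, either
$\tau_{l+1}=\tau_l\conc0$ or the attempt $(l,\tau_l)$ is stuck at
$\tau_{l+1}$. The first alternative does not require the attempt to succeed,
so plausibility is $\Sigma^0_2(C)$. Hence
\[
\cP=\{X\mid X \text{ obeys $(n,\tau_n)$ for every plausible }
\tau_0,\dots,\tau_n\}
\]
is $\Pi^0_2(C)$.

We check that $A\in\cP$. If $\tau_0,\dots,\tau_n$ is plausible and
$\tau_n\subseteq A$, then $\tau_l=\sigma_l$ for all $l\leq n$, by induction
on $l$. So it is enough to see that $A$ obeys $(n,\sigma_n)$. If this
attempt succeeds, (ii) holds. Suppose it is stuck at $\alpha_m$, and that
$\beta_j$ is defined and $\alpha_j\subseteq A$. Then $j<m$, and $\alpha_j$
and $\alpha_m$ are comparable, so $\rho_j\subsetneq\rho_m$. The immediate
successor of $\rho_j$ along $\rho_m$ is as required by (iii).

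Now let $X\in\cP$ differ from $A$. Take $n$ such that $X$ extends $\sigma_n$
but not $\sigma_{n+1}$. The sequence $\sigma_0,\dots,\sigma_n$ is plausible,
so $X$ obeys $(n,\sigma_n)$, and it must do so by (iii). Whenever
$\alpha_j\subseteq X$, the string $\beta_j$ is defined, since otherwise
$\alpha_j=\sigma_{n+1}$. Starting from $\alpha_0$ and applying (iii)
repeatedly, we find a path through $U$ such that $\alpha_j\subseteq X$ for
all $\rho_j$ on it. Thus the attempt succeeds, this path is $u$, and
$X=X_n$.
\end{proof}

Since $C$ is a $\Pi^0_2$ singleton, the class $\{C\oplus X\mid X\in\cP\}$ is
$\Pi^0_2$. Each $C\oplus X_n$ computes $u$: given $\rho_j\subseteq u$, run
the attempt $(n,\sigma_n)$ to find $\beta_j$, and then
$u(|\rho_j|)=X_n(|\beta_j|)$. As $u$ computes $C\oplus A$, the degree
$\dg d$ is least in the class, and so it is treeable by (S1). By Lemma
\ref{notR}, $C\oplus A$ is not a $\Pi^0_2$ singleton. By (S3), no member of
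$\dg d$ is.
\end{proof}

With $C=\es$ we obtain a degree below $\dg 0''$. It cannot be taken below
$\dg 0'$, since every $\Delta^0_2$ set is a $\Pi^0_2$ singleton.

Bazhenov and Yamaleev \cite{BY}, and Csima and Rossegger \cite{CR}, found
degrees of categoricity below $\dg 0''$ that no rigid structure has. Their
degrees contain $\Pi^0_2$ singletons. We now get such a degree above
$\dg 0''$.

\begin{cor}\label{strong}
There is a strong degree of categoricity $\dg d$ with
$\dg 0''\leq\dg d\leq\dg 0^{(4)}$ that contains no $\Pi^0_2$ singleton. No
structure with only countably many automorphisms has degree of categoricity
$\dg d$.
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{nopi2} with $C=\es''$, and then
Theorem \ref{CRthm}.

The second is an exact pair argument (compare \cite{BKY}). Suppose $\cM$ has
degree of categoricity $\dg d$ and a countable automorphism group. For each
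computable copy, choose a $\dg d$-computable isomorphism from $\cM$ to that
copy. A countable Polish group is discrete, so each of these isomorphisms is
isolated in a $\Pi^0_2$ class, and is a $\Pi^0_2$ singleton. By Spector's
theorem, the ideal they generate has an exact pair. Both halves of the pair
are in the categoricity spectrum, so $\dg d$ is in the ideal. Then $\dg d$
is the degree of a finite join of $\Pi^0_2$ singletons, which is again a
$\Pi^0_2$ singleton.
\end{proof}

\section{Sequences of trees}\label{seq}

To leave the strong degrees behind, we need a structure whose different
copies ask for paths through different trees. We use a variant of Turetsky's
structure \cite{Tur} (see also \cite{CR}), with one element of the top cube
named. The cubes, the parity relation and the use of labels to control
copies are his. We give a full proof, since we need more than the statements
in those papers provide.

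\begin{prop}\label{code}
Let $(T_a)_{a\in\omega}$ be a uniformly computable sequence of trees. There
is a computable structure whose categoricity spectrum is the set of degrees
$\dg d\geq\dg 0''$ that compute a member of each nonempty $[T_a]$.
\end{prop}

\begin{proof}
Let $T=\{\emp\}\cup\{a\conc\pi\mid\pi\in T_a\}$. For $\pi\in T$, let
$N(\pi)$ be $|\pi|$ plus the sum of the entries of $\pi$. Then $N$ is
finite-to-one.

A \emph{guess} is a finite sequence from $\omega\cup\{\infty\}$. A
\emph{node} is a sequence $\sigma=\la(a_j,\gamma_j,k_j)\ra_{j<n}$ such that
$\pi(\sigma)=\la a_j\ra_{j<n}$ is in $T$, each $k_j$ is in $\omega$, and
$\gamma_0\subseteq\gamma_1\subseteq\cdots$ are guesses with
$|\gamma_j|=N(\la a_0,\dots,a_j\ra)$. Let $\gamma_\sigma$ be the last guess
of $\sigma$, which we take to be empty for the root $\emp$, and let
$D_\sigma=\{i\mid\gamma_\sigma(i)=\infty\}$. The children of a node that
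differ only in their last entry $k_j$ form a \emph{block}. Every block is
infinite.

We will computably approximate from below a value
$r_\sigma\in\omega\cup\{\infty\}$ for each node. The structure $\cS$ has,
for each node $\sigma$, a unary predicate
\[
W_\sigma=\{(F,\sigma)\mid F\text{ is a finite set of children of }\sigma\}.
\]
Write $o_\sigma=(\es,\sigma)$. For each child $\tau$ of $\sigma$, a binary
relation $E_\tau$ joins $(F,\sigma)$ to $(F\triangle\{\tau\},\sigma)$. A
binary relation $P$ holds of $(F,\sigma)$ and $(G,\tau)$ exactly when $\tau$
is a child of $\sigma$ and
\[
\tau\in F\iff|G|\text{ is odd}.
\]
Finally, $o_\sigma$ has \emph{label} $n$ if $n\leq r_\sigma$, and every
other element of $W_\sigma$ has label $n$ if $n+2\leq r_\sigma$. We record
that $x$ has label $n$ by adding one new element $y$ and declaring
$L_n(y,x)$. This makes $\cS$ computable. An isomorphism between computable
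copies is computable from its restriction to the sets $W_\sigma$, so we
ignore the new elements from now on.

An automorphism acts on $W_\sigma$ by
$(F,\sigma)\mapsto(F\triangle H_\sigma,\sigma)$ for some finite set
$H_\sigma$. A family of finite sets $(H_\sigma)$ gives an automorphism if
and only if
\begin{equation}\label{aut}
H_\sigma=\es\text{ when }r_\sigma<\infty,\quad\text{and}\quad
\tau\in H_\sigma\iff|H_\tau|\text{ is odd}
\end{equation}
for all nodes $\sigma$ and all children $\tau$ of $\sigma$.

Let $(\cB_i)$ list the partial computable structures in this language. Let
$b^i_\sigma$ be the first element found in $\cB_i$ that satisfies $W_\sigma$
and has label $0$, if there is one. A child $\tau$ of $\sigma$ \emph{passes
test $i$} if $b^i_\sigma$ and $b^i_\tau$ exist and $P(b^i_\sigma,b^i_\tau)$
holds in $\cB_i$. The node $\sigma$ is \emph{$(i,r)$-ready} if $b^i_\sigma$
exists and has label $r$, and every child of $\sigma$ with code less than
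$r$ passes test $i$. Both conditions are c.e.

By the recursion theorem, we may use an index for the approximation to the
values $r_\sigma$ in defining it. For finite $D$, let $\Theta(D)$ be the
conjunction of the following statements.
\begin{enumerate}
\item[(a)] Every block has infinitely many nodes that pass test $i$ for all
$i\in D$.
\item[(b)] For every $\sigma$, every $i\in D\cap D_\sigma$ and every finite
$r$ with $1\leq r\leq r_\sigma$, the node $\sigma$ is $(i,r)$-ready.
\end{enumerate}
This is uniformly $\Pi^0_2$. So there are values
$c(D)\in\omega\cup\{\infty\}$, uniformly approximable from below, such that
$c(D)=\infty$ if and only if $\Theta(D)$. Define
\[
\gamma^*(i)=c\bigl(\{j<i\mid\gamma^*(j)=\infty\}\cup\{i\}\bigr).
\]
A guess is an initial segment of $\gamma^*$ exactly when it satisfies this
recursion on its domain, which is a $\Pi^0_2$ condition. We can therefore
computably \emph{confirm} guesses, in such a way that $\gamma$ is confirmed
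infinitely often if and only if $\gamma\subseteq\gamma^*$.

\emph{Construction}: Every $r_\sigma$ starts at $0$. We \emph{release} the
root. Once $\sigma$ is released, we set $r_\sigma=1$, and in each block of
children of $\sigma$ we release the first node $\tau$ found to pass test $i$
for all $i\in D_\tau$. If $r_\sigma$ currently equals $r\geq1$, we raise it
to $r+1$ when $\gamma_\sigma$ has been confirmed $r$ times and $\sigma$ has
been seen to be $(i,r)$-ready for all $i\in D_\sigma$.

Let $Q=\{\sigma\mid r_\sigma=\infty\}$. Then $Q\leq_T\es''$.

\begin{lemma}\label{free}
The set $Q$ is closed under initial segments, and $\pi$ maps it
isomorphically onto $T$.
\end{lemma}

\begin{proof}
If $\gamma_\sigma\subseteq\gamma^*$, then $\Theta(D_\sigma)$ holds. This is
trivial when $D_\sigma$ is empty, and otherwise follows from
$\gamma^*(\max D_\sigma)=\infty$. By (b), it follows that $\sigma\in Q$ if
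and only if $\sigma$ is released and $\gamma_\sigma\subseteq\gamma^*$. So
$Q$ contains the root and is closed under initial segments. If $\sigma\in Q$
and $\pi(\sigma)\conc a\in T$, then exactly one block of children of
$\sigma$ has entry $a$ and a guess contained in $\gamma^*$. By (a), exactly
one node of that block is released.
\end{proof}

\begin{lemma}\label{copy}
Let $f:\cB_i\to\cS$ be an isomorphism. Then $f(b^i_\sigma)=o_\sigma$
whenever $r_\sigma=0$, and whenever $r_\sigma<\infty$ and $i\in D_\sigma$.
Moreover $\gamma^*(i)=\infty$.
\end{lemma}

\begin{proof}
Every $b^i_\sigma$ exists. If $r_\sigma\leq1$, then $o_\sigma$ is the only
element of $W_\sigma$ with label $0$. If $2\leq r_\sigma<\infty$ and
$i\in D_\sigma$, then $\sigma$ is $(i,r_\sigma-1)$-ready, and $o_\sigma$ is
the only element of $W_\sigma$ with label $r_\sigma-1$. This proves the
first statement.

Let $D=\{j<i\mid\gamma^*(j)=\infty\}$, so that $\Theta(D)$ holds. We verify
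$\Theta(D\cup\{i\})$. If $f(b^i_\sigma)=(F,\sigma)$, then every unreleased
child of $\sigma$ outside $F$ passes test $i$. So all but finitely many
nodes of each block pass test $i$, which gives (a).

For (b), let $i\in D_\sigma$. Readiness for $1\leq r<r_\sigma$ follows from
the construction, so suppose $1\leq r=r_\sigma<\infty$. Then
$f(b^i_\sigma)=o_\sigma$, which has label $r$. A released child $\tau$ of
$\sigma$ passes test $i$ because $i\in D_\tau$. An unreleased one passes
because $f(b^i_\tau)=o_\tau$.
\end{proof}

\begin{lemma}\label{cat}
Every computable copy of $\cS$ is $\es''$-computably isomorphic to $\cS$.
\end{lemma}

\begin{proof}
Let $f:\cB_i\to\cS$ be an isomorphism. Put $x_\sigma=b^i_\sigma$ for
$\sigma\in Q$, and $x_\sigma=f^{-1}(o_\sigma)$ for $\sigma\notin Q$. In the
second case $x_\sigma$ is the only element satisfying $W_\sigma$ with label
$r_\sigma$, so the map $\sigma\mapsto x_\sigma$ is computable from $\es''$.
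Let $Q_0=\{\sigma\in Q\mid N(\pi(\sigma))\leq i\}$. By Lemma \ref{free},
this set is finite and closed under initial segments. By Lemma \ref{copy},
$i\in D_\sigma$ for every $\sigma\in Q\setminus Q_0$.

Call a child $\tau$ of $\sigma$ \emph{bad} if $P(x_\sigma,x_\tau)$ fails in
$\cB_i$. There are three cases.
\begin{itemize}
\item If $\sigma\notin Q$, then no child is in $Q$, and so none is bad.
\item If $\sigma\in Q\setminus Q_0$, then $\sigma$ is $(i,r)$-ready for all
$r\geq1$, so every child $\tau$ passes test $i$. Also $x_\tau=b^i_\tau$, by
definition if $\tau\in Q$ and by Lemma \ref{copy} if not. So no child is
bad.
\item If $\sigma\in Q_0$, let $f(x_\sigma)=(F,\sigma)$. A child outside $Q$
is bad only if it is in $F$. A child in $Q\setminus Q_0$ passed test $i$
when it was released. So only finitely many children are bad.
\end{itemize}

Go through $Q_0$, treating longer nodes first. At $\sigma$, move $x_\sigma$
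along $E_\tau$ for each of the finitely many children $\tau$ that are
currently bad. Afterwards $\sigma$ has no bad children, and the only other
node whose status can change is $\sigma$ itself. When we finish, no node is
bad. Now send $(F,\sigma)$ to the element reached from $x_\sigma$ by moving
along $E_\tau$ for each $\tau\in F$. This map preserves $P$ because no node
is bad. It preserves labels because $x_\sigma=f^{-1}(o_\sigma)$ for
$\sigma\notin Q$. So it is a $\es''$-computable isomorphism from $\cS$ to
$\cB_i$.
\end{proof}

Let $\cM=(\cS,o_{\emp})$. If $\la a\ra\in T$, let $\tau_a$ be the node of
$Q$ with $\pi(\tau_a)=\la a\ra$. We make two observations about
\eqref{aut}.

First, suppose $(H_\sigma)$ satisfies \eqref{aut} and $\tau\in H_{\emp}$.
Then $|H_\tau|$ is odd, so $\tau=\tau_a$ for some $a$. Choosing
$\tau'\in H_\tau$, then $\tau''\in H_{\tau'}$, and so on, and applying
$\pi$, we compute a path through $T_a$ from the family.

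Second, suppose $F$ is a finite set of nodes $\tau_a$, and that we are given
a path through $T_a$ for each of them. Using $\es''$, lift these paths to
paths through $Q$ that start at the nodes of $F$. Let $H_{\emp}=F$. For
$\sigma$ on one of the lifted paths, let $H_\sigma$ consist of the next node
of that path, and let all other $H_\sigma$ be empty. This family satisfies
\eqref{aut}.

If $[T_a]$ is nonempty, then $(\cS,(\{\tau_a\},\emp))$ is a copy of $\cM$ by
the second observation. By the first, each degree in the categoricity
spectrum of $\cM$ computes a member of $[T_a]$. Conversely, let
$\dg d\geq\dg 0''$ compute a member of each nonempty $[T_a]$. By Lemma
\ref{cat}, a computable copy of $\cM$ is $\dg d$-computably isomorphic to
some $(\cS,(F,\emp))$. By the first observation, $F$ consists of nodes
$\tau_a$ with $[T_a]$ nonempty. By the second, $\dg d$ computes an
isomorphism from $\cM$ to $(\cS,(F,\emp))$.

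To finish, take the disjoint union of $\cM$ with a structure whose degree of
categoricity is $\dg 0''$ \cite{FKM}, naming each part by a unary predicate.
The categoricity spectrum of the union is the intersection of the two
spectra.
\end{proof}

\section{No arithmetical singleton}\label{arith}

Harrington refuted a conjecture of McLaughlin by building a countable
$\Pi^0_1$ class in $\omega^\omega$ with a member that is not an arithmetical
singleton (see \cite{HG,Sim}). That member is a limit of other members which
share more and more of its arithmetical properties.

We want such a limit to have least degree in a spectrum of the kind given by
Proposition \ref{code}. Each member of our class will carry a generic set,
and any two of these sets will together compute $\es^{(\omega)}$. The set
carried by the limit will contain all the others. This lets a computable
sequence of trees insist on either the limit or two different members.

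We first need a uniformly relativized form of Harrington's construction. The
proof follows Simpson's exposition \cite{Sim}.

\begin{lemma}\label{harr}
Let $\cG\subseteq2^\omega$ be a $\Pi^0_1(\es^{(\omega)})$ class. There are
functions $g_J$, for $J\in\cG$, such that
\begin{enumerate}
\item[(a)] $\{J\oplus g_J\mid J\in\cG\}$ is a $\Pi^0_1$ class;
\item[(b)] for each $n$ there is a Turing functional that computes
$(J\oplus g_J)^{(n)}$ from $J^{(\omega)}$ for all $J\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a single step. Let $C$ be an oracle, and let $S$ be a tree,
possibly empty, that is co-c.e.\ in $C'$. Define a $C'$-computable map $G$
on strings as follows. Let $G(\emp)=\emp$. For $|\sigma|=e$, let
$G(\sigma\conc a)$ be the first $\tau\supseteq G(\sigma)\conc a$ such that
$\Phi_e^{\tau\oplus C}(e)$ converges, or $G(\sigma)\conc a$ if there is
none. Then $(G(w)\oplus C)'$ is uniformly computable from $w\oplus C'$, for
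all $w\in\omega^\omega$.

Call $\tau$ \emph{acceptable} if $\tau\subseteq G(\sigma)$ for some
$\sigma\in S$. With oracle $C'$ we can decide whether any string $\sigma$
has $\tau\subseteq G(\sigma)$, and if so find the shortest one, which all
the others extend. So acceptability is co-c.e.\ in $C'$. It can be written
as $\forall a\,\exists b\,R^C(\tau,a,b)$, where $R$ is decided by a total
functional. Let $\tau^*$ be the string of length $|\tau|$ with
$\tau^*(k)=\la\tau(k),b_k\ra$, where $b_k$ is least such that
\[
(\forall l\leq k+1)(\forall a\leq k)(\exists b\leq b_k)\,R^C(\tau\res l,a,b).
\]
If some $b_k$ does not exist, $\tau^*$ is undefined. The strings $\tau^*$
form a $C$-computable tree $\widehat S$ containing $\emp$. The map
$\sigma\mapsto G(\sigma)^*$ sends $S$ into $\widehat S$, preserves
extension, does not decrease length, and induces a bijection from $[S]$ to
$[\widehat S]$. For $w\in[S]$, the function $G(w)^*$ is uniformly computable
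from $G(w)\oplus C$. So $(G(w)^*\oplus C)'$ is uniformly computable from
$w\oplus C'$. All of this is uniform in $C$ and an index for $S$.

A convergent computation from $\es^{(\omega)}$ consults only finitely many
columns. Hence there is a c.e.\ operator $V$ such that $J\notin\cG$ if and
only if $n\in V^{J^{(n+1)}}$ for some $n$. By the recursion theorem, there
are uniformly $C$-computable trees $T(C,n)=\widehat{S(C,n)}$, where
\[
S(C,n)=
\begin{cases}
\es&\text{if }n\in V^{C'},\\
\{\emp\}\cup\{0\conc\sigma\mid\sigma\in T(C',n+1)\}&\text{otherwise.}
\end{cases}
\]
To see that the recursion theorem applies, read an arbitrary index for
$T(C',n+1)$ as defining the co-c.e.\ tree of strings with no rejected
initial segment. The step above turns it into an index for a total
functional.

Fix $J$ and write $T_n=T(J^{(n)},n)$. If $J\notin\cG$, some $[T_n]$ is
empty, and so $[T_0]$ is empty. Suppose $J\in\cG$. Let
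$H_n(\sigma)=G(0\conc\sigma)^*$, using the maps for $S(J^{(n)},n)$. Then
$H_n:T_{n+1}\to T_n$ preserves extension, strictly increases length, and
induces a bijection on paths. The strings $H_nH_{n+1}\cdots H_m(\emp)$, for
$m\geq n$, form a chain in $T_n$ of unbounded length, and every path through
$T_n$ extends all of them. Their union $g_n$ is therefore the unique path
through $T_n$, and it is uniformly computable from $J^{(\omega)}$.

Let $g_J=g_0$. Then (a) holds. We have
$(g_n\oplus J^{(n)})'\leq_T g_{n+1}\oplus J^{(n+1)}$, uniformly in $J$. By
induction, $(J\oplus g_J)^{(n)}\leq_T g_n\oplus J^{(n)}$, uniformly in $J$,
which gives (b).
\end{proof}

\begin{lemma}\label{gen}
There is a $\Pi^0_1(\es^{(\omega)})$ class $\cG=\{I,J_0,J_1,\dots\}$ such
that
\begin{enumerate}
\item[(a)] $J_k\subsetneq I$ for every $k$;
\item[(b)] the join of any two distinct members of $\cG$ computes
$\es^{(\omega)}$;
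\item[(c)] $I^{(\omega)}\leq_T\es^{(\omega)}$, and $J_k^{(\omega)}$
converges to $I^{(\omega)}$ in $2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Cohen forcing for arithmetical sentences \cite{Fef}. The forcing
relation is computable from $\es^{(\omega)}$. If every sentence is decided
by some initial segment of a set, then the sentences true of that set are
those forced by its initial segments.

With oracle $\es^{(\omega)}$, build $I$ by finite extensions, together with
elements $m_0<m_1<\cdots$ of $I$. At stage $j$, there are $2^j$ variants of
the current string, obtained by changing its values at $m_0,\dots,m_{j-1}$.
Treating them in turn, extend the string until every variant decides the
$j$-th sentence. Then choose $m_j$ beyond the current string, coding a pair
whose first entry is the string $\es^{(\omega)}\res j$, and put $m_j$ into
$I$. As in Dekker and Myhill \cite{DM}, every infinite subset of
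$M=\{m_j\mid j\in\omega\}$ computes $\es^{(\omega)}$.

Let $J_k=I\setminus\{m_{\la k,j\ra}\mid j\in\omega\}$. Then (a) holds. Since
$J_k$ and $I$ agree below $k$, the class $\cG$ is closed, and its tree of
initial segments is computable from $\es^{(\omega)}$. The symmetric
difference of two distinct members is an infinite subset of $M$, which gives
(b). Every member of $\cG$ decides every sentence. So $\es^{(\omega)}$
computes $I^{(\omega)}$, and a sentence true of $I$ is true of $J_k$ for all
large $k$. This gives (c).
\end{proof}

\begin{theorem}\label{noarith}
There is a degree of categoricity $\dg d\leq\dg 0^{(\omega)}$ that contains
no arithmetical singleton.
\end{theorem}

\begin{proof}
Take $\cG$ from Lemma \ref{gen} and the functions $g_J$ from Lemma
\ref{harr}. Let $A=I\oplus g_I$, and let $\dg d$ be the degree of
$A\oplus\es''$. We have $A\leq_T I^{(\omega)}\leq_T\es^{(\omega)}$.

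Let $T_0$ be a computable tree with $[T_0]=\{J\oplus g_J\mid J\in\cG\}$, and
let $T_{a+1}$ be its subtree given by the further condition $a\in J$. Every
member of $\cG$ is a subset of $I$, so $A$ belongs to every nonempty
$[T_a]$.

Conversely, suppose $X$ computes a member of each nonempty $[T_a]$. Then $X$
computes $J\oplus g_J$ for some $J\in\cG$. If $J=I$, then $X$ computes $A$.
Otherwise choose $a\in I\setminus J$. As $[T_{a+1}]$ is nonempty, $X$ also
computes a member of $\cG$ containing $a$. By Lemma \ref{gen}(b), $X$
computes $\es^{(\omega)}$, and so again $X$ computes $A$. By Proposition
\ref{code}, $\dg d$ is a degree of categoricity.

By Lemmas \ref{harr}(b) and \ref{gen}(c), for each $n$ the sequence
$(J_k\oplus g_{J_k})^{(n)}$ converges to $A^{(n)}$. The truth of an
arithmetical formula at $Y$ is determined by a fixed bit of some finite jump
of $Y$. So every arithmetical formula true of $A$ is true of
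$J_k\oplus g_{J_k}$ for all large $k$, and $A$ is not an arithmetical
singleton. Each member of $\dg d$ is arithmetically equivalent to $A$, so by
(S3) none is an arithmetical singleton.
\end{proof}

\begin{cor}
There is a degree of categoricity that is not arithmetically equivalent to
any treeable degree. In particular, none of its finite jumps is a strong
degree of categoricity.
\end{cor}

\begin{proof}
Take the degree from Theorem \ref{noarith}, and apply (S3) together with
Theorems \ref{pi3} and \ref{CRthm}.
\end{proof}

\section{Conclusion}

The least $n$ such that every strong degree of categoricity contains a
$\Pi^0_n$ singleton is $3$, and for degrees of categoricity in general there
is no such $n$. Since these degrees are hyperarithmetical, each contains a
$\Pi^0_\alpha$ singleton for some computable $\alpha$. We expect that the
transfinite form of Harrington's construction \cite{HG} rules out a
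computable bound on $\alpha$, but we have only proved the arithmetical case.

Two questions remain about the treeable degrees themselves. If $\dg d$
contains a $\Pi^0_2$ singleton, then so does every degree between $\dg d$
and $\dg d'$ (see \cite{CR}). If $\dg d$ is only treeable, both ends of this
interval are treeable, by Corollary \ref{jump}. Must the degrees in between
be treeable? And what must be added to the existence of a $\Pi^0_3$
singleton in a degree to characterize treeability?

\end{document}
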